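\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\x}{\mathcal X}
\newcommand{\y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\overline{\mathrm B}}

\title{A short, dimension-free proof of the validity\\ of the DTM-signature test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'echeteau's test decides whether two metric-measure spaces are isomorphic by comparing their DTM-signatures on $n$ points taken from two $N$-samples. We give a short proof that it has asymptotic level $\alpha$ and exponentially small type II error. The proof rests on two estimates for binomial variables and uses no geometry.

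It also yields more than the original argument. The test is valid on all bounded separable spaces when $n\to\infty$ and $n/N\to0$, provided the signature is not a Dirac mass. The expected Wasserstein error of the bootstrap law is at most $5(D/m)\sqrt{n/N}$, where $D$ bounds the diameters and $m$ is the mass parameter.
\end{abstract}

\section{Introduction}

Two data sets recorded in unrelated coordinates can still be compared through their internal distances. One models each of them as a sample from a metric space carrying a probability measure, and asks whether the two models are the same.

\begin{definition}[mm-spaces and isomorphism]
An \textbf{mm-space} $(\x,\delta,\mu)$ is a metric space with a Borel probability measure. Two mm-spaces $(\x,\delta,\mu)$ and $(\y,\gamma,\nu)$ are \textbf{isomorphic} if some bijective isometry between Borel subsets of full measure sends $\mu$ to $\nu$.
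\end{definition}

Throughout, the spaces are separable and have diameter at most $D\in(0,\infty)$. A compactly supported measure fits this setting after restriction to its support. We fix $m\in(0,1]$ and $\alpha\in(0,1)$, and write $f_\#\lambda$ for the image of a measure $\lambda$ under a map $f$.

A convenient way to compare mm-spaces is through invariants; see \cite{Memoli}. The one studied here was built by Br\'echeteau \cite{B17,B19} from the distance to a measure of Chazal, Cohen-Steiner and M\'erigot \cite{CCM}.

\begin{definition}[DTM and DTM-signature]
The \textbf{distance to the measure} $\mu$ is
\[
\dd_{\mu,m}(x)=\frac1m\int_0^m\delta_{\mu,l}(x)\,\dd l,\qquad
\delta_{\mu,l}(x)=\inf\{r>0\mid\mu(\B(x,r))>l\}.
\]
The \textbf{DTM-signature} of $(\x,\delta,\mu)$ is the law $(\dd_{\mu,m})_\#\mu$.
\end{definition}

An isomorphism preserves the masses of balls, so isomorphic spaces have the same signature.

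\begin{definition}[Wasserstein distance]
For laws $\sigma,\tau$ on $\R$ with finite means and distribution functions $F_\sigma,F_\tau$, the \textbf{Wasserstein distance} is
\[
W_1(\sigma,\tau)=\inf\{\E|U-V| : U\sim\sigma,\ V\sim\tau\}=\int_\R|F_\sigma(t)-F_\tau(t)|\,\dd t .
\]
\end{definition}

The first expression shows that $W_1$ is convex under mixtures and that
\begin{equation}\label{push}
W_1(f_\#\lambda,g_\#\lambda)\le\int|f-g|\,\dd\lambda .
\end{equation}

The main result of \cite{B17} is the validity of a bootstrap test of isomorphism based on this signature. It is stated there in five parts: Lemma 16 and Propositions 17, 18, 20 and 21. With $N=cn^\rho$, the asymptotic level is obtained for compactly supported measures in $\R^d$ when $\rho>\max\{d,2\}/2$. For $(a,b)$-standard measures with connected compact support, $\rho>1$ is enough. Both cases come with rates, and an exponential bound is given for the type II error.

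That proof controls the empirical DTM uniformly over the space. In the first case it uses the Wasserstein rates of \cite{FG}. In the second it uses the deviation inequalities of \cite{CMM} and a covering argument. It also needs a central limit theorem in $L_1$ \cite{BGM}, a theorem on convergence of moments in Banach spaces, and the DKW--Massart inequality. Later works study other procedures: density estimation for the signature \cite{PWSLZ}, uniformity tests \cite{B25}, and tests based on distance matrices \cite{BV}. We know of no other proof of the result than the one in \cite{B17} and its journal version \cite{B19}.

Our proof replaces these tools by two observations.
\begin{itemize}
\item The test evaluates the empirical DTM only at sample points. At such a point the error is bounded by an average of binomial deviations, so no uniform estimate is needed.
\item The bootstrap law is a H\"older function of the signature, with a constant independent of $n$. This one variance computation gives both the limit law and the consistency of the bootstrap.
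\end{itemize}
Beyond elementary facts on weak convergence, we use Hoeffding's inequality, the Glivenko--Cantelli theorem and the central limit theorem in finite dimension. Log-concavity of Gaussian measures is used once, to prove a continuity property that \cite{B17} assumes.

Several ingredients have precedents. Reducing the DTM at a fixed point to a one-dimensional empirical process is the approach of Chazal, Massart and Michel \cite{CMM}. Hur and Khoo \cite{HK} consider a similar average over sample points for distance profiles, and bound it by a supremum. Proving bootstrap consistency by a coupling that is uniform in the sample size goes back to Bickel and Freedman \cite{BF}. Bounding $W_1$ by integrated binomial standard deviations is classical \cite{BGM,BL}. Finally, formula \eqref{layer} is implicit in the proof of \cite[Proposition 9]{B17}, and the Lipschitz bound in Proposition \ref{holder} and the comparison \eqref{oracle} come from the appendix of that paper. We prove all of these where they are needed, and use no result of \cite{B17}.

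Sections \ref{s:dtm} and \ref{s:boot} establish the two observations. Section \ref{s:test} describes the test and states the two theorems, which are derived in the Appendix. Section \ref{s:ex} shows on an example that the condition $n/N\to0$ cannot be dropped.

\section{The distance to a measure at the points of a sample}\label{s:dtm}

Let $X_1,X_2,\dots$ be independent with law $\mu$, and let $\hat\mu_k$ be the empirical measure of the first $k$ points. We write
\[
f=\dd_{\mu,m},\quad \hat f=\dd_{\hat\mu_N,m},\quad
\sigma=f_\#\mu,\quad \hat\sigma=\hat f_\#\hat\mu_N,\quad
e_i=|\hat f(X_i)-f(X_i)|\quad(i\le N).
\]
The errors $e_1,\dots,e_N$ have the same law.

For a probability measure $\lambda$ on $\x$ and $l<1$, the number $\delta_{\lambda,l}(x)$ is the length of the interval $\{r\in(0,D)\mid\lambda(\B(x,r))\le l\}$. Integrating over $l\in(0,m)$ gives
\begin{equation}\label{layer}
\dd_{\lambda,m}(x)=\frac1m\int_0^D\big(m-\lambda(\B(x,r))\big)_+\,\dd r\ \in[0,D].
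\end{equation}

We recall Hoeffding's bounds \cite{Hoeffding}. If $Y$ lies in an interval of length $\ell$, then $\E e^{s(Y-\E Y)}\le e^{s^2\ell^2/8}$ for all real $s$. If $S$ is a sum of independent variables lying in intervals of lengths $\ell_j$, then $\p(S\le\E S-u)\le\exp(-2u^2/\sum_j\ell_j^2)$ for $u>0$.

\begin{proposition}[Error at a sample point]\label{point}
For $i\le N$ and $\eta\ge 2D/(mN)$,
\[
\E e_i\le\frac{D}{m\sqrt N},\qquad
\p(e_i\ge\eta)\le2\exp\Big(-\frac{m^2\eta^2}{2D^2}N\Big).
\]
\end{proposition}

\begin{proof}
We work conditionally on $X_i$. Put $p_r=\mu(\B(X_i,r))$ and $\xi_r=\hat\mu_N(\B(X_i,r))-p_r$. By \eqref{layer},
\[
\frac mD\,e_i\le\frac1D\int_0^D|\xi_r|\,\dd r,
\qquad\text{where}\quad
N\xi_r=(1-p_r)+\sum_{j\le N,\,j\ne i}\big(\1_{\delta(X_i,X_j)\le r}-p_r\big).
\]
The last sum is a centred binomial variable. Hence $\E\xi_r^2\le(1+\frac{N-1}4)/N^2\le1/N$, which gives the first bound. For $s>0$, Jensen's inequality and Hoeffding's bound give
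\[
\E e^{sme_i/D}\le\frac1D\int_0^D\E\big[e^{s\xi_r}+e^{-s\xi_r}\big]\dd r\le2\exp\Big(\frac sN+\frac{s^2}{8N}\Big).
\]
Let $u=m\eta/D$, so that $1/N\le u/2$. By Markov's inequality, $\p(e_i\ge\eta)\le2\exp(-\frac{su}2+\frac{s^2}{8N})$. Take $s=2Nu$.
\end{proof}

\begin{corollary}[Convergence of the empirical signature]\label{sig}
We have $\E W_1(\hat\sigma,\sigma)\le\dfrac{3D}{2m\sqrt N}$, and $W_1(\hat\sigma,\sigma)\to0$ almost surely.
\end{corollary}

\begin{proof}
By \eqref{push},
\[
W_1(\hat\sigma,\sigma)\le\frac1N\sum_{i\le N}e_i+\int_0^D\Big|\frac1N\sum_{i\le N}\1_{f(X_i)\le t}-F_\sigma(t)\Big|\,\dd t .
\]
The first term has mean at most $D/(m\sqrt N)$. It tends to $0$ almost surely by the Borel--Cantelli lemma, since $N\,\p(e_1\ge\eta)$ is summable in $N$ for each $\eta>0$. The second term has mean at most $D/(2\sqrt N)$, by the binomial variance. It tends to $0$ almost surely by the Glivenko--Cantelli theorem.
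\end{proof}

\section{The bootstrap law as a function of the signature}\label{s:boot}

In this section, $\sigma$ and $\tau$ are arbitrary laws on $[0,D]$. Let $\Lambda_n(\sigma)$ be the law of $\sqrt n\,W_1(\sigma_n,\sigma_n')$, where $\sigma_n$ and $\sigma_n'$ are the empirical measures of two independent $n$-samples from $\sigma$.

We realise these laws on one probability space. Take independent uniform variables $U_i,U_i'$ on $(0,1)$ and independent Brownian bridges $B,B'$, and set
\[
\beta_n(u)=\frac1{\sqrt n}\sum_{i\le n}\big(\1_{U_i\le u}-\1_{U_i'\le u}\big),\qquad
\beta_\infty=B-B',\qquad
Z_n(\sigma)=\int_0^D|\beta_n(F_\sigma(t))|\,\dd t .
\]
The variables $F_\sigma^{-1}(U_i)$ have law $\sigma$, and $F_\sigma^{-1}(U_i)\le t$ exactly when $U_i\le F_\sigma(t)$. So $Z_n(\sigma)$ has law $\Lambda_n(\sigma)$ for finite $n$. We define $\Lambda_\infty(\sigma)$ as the law of $Z_\infty(\sigma)$. This is the limit law $\LL(\|\mathbb G-\mathbb G'\|_1)$ of \cite{B17}, because $\mathbb G=B\circ F_\sigma$ has covariance $F_\sigma(s)(1-F_\sigma(t))$ for $s\le t$.

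For all $n\le\infty$ and $u,v\in[0,1]$,
\begin{equation}\label{var}
\E\big(\beta_n(u)-\beta_n(v)\big)^2=2|u-v|\,(1-|u-v|).
\end{equation}
Taking $v=0$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{moment}
\E Z_n(\sigma)^2\le D^2/2 .
\end{equation}

\begin{proposition}[Stability]\label{holder}
For all $n\le\infty$,
\[
W_1(\Lambda_n(\sigma),\Lambda_n(\tau))\le\sqrt{2D\,W_1(\sigma,\tau)} .
\]
For finite $n$, this distance is also at most $2\sqrt n\,W_1(\sigma,\tau)$.
\end{proposition}

\begin{proof}
The distance is at most
\[
\E|Z_n(\sigma)-Z_n(\tau)|\le\int_0^D\E\big|\beta_n(F_\sigma(t))-\beta_n(F_\tau(t))\big|\,\dd t .
\]
By \eqref{var}, the integrand is at most $\sqrt{2|F_\sigma(t)-F_\tau(t)|}$, and Cauchy--Schwarz gives the first bound. For finite $n$, bounding the $2n$ summands separately shows that the integrand is at most $2\sqrt n\,|F_\sigma(t)-F_\tau(t)|$.
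\end{proof}

\begin{corollary}[Limit law]\label{limit}
If $n_k\to\infty$ and $\sigma^k$ are laws on $[0,D]$ with $W_1(\sigma^k,\sigma)\to0$, then $W_1(\Lambda_{n_k}(\sigma^k),\Lambda_\infty(\sigma))\to0$.
\end{corollary}

\begin{proof}
Let $\tau$ have finite support. Then $Z_n(\tau)$ is a fixed linear combination of finitely many variables $|\beta_n(u_j)|$. So $\Lambda_n(\tau)\to\Lambda_\infty(\tau)$ weakly, by the central limit theorem in finite dimension. By \eqref{moment}, the convergence also holds in $W_1$. Passing through $\Lambda_{n_k}(\tau)$ and $\Lambda_\infty(\tau)$, Proposition \ref{holder} gives
\[
\limsup_k W_1(\Lambda_{n_k}(\sigma^k),\Lambda_\infty(\sigma))\le2\sqrt{2D\,W_1(\sigma,\tau)} .
\]
Rounding $\sigma$ to a fine grid makes the right-hand side arbitrarily small.
\end{proof}

The next lemma lets us replace the continuity assumption of \cite{B17} by an explicit condition. It uses Borell's theorem \cite{Borell}: a Gaussian measure $P$ on a separable Banach space satisfies $P(\theta A+(1-\theta)A')\ge P(A)^\theta P(A')^{1-\theta}$ for closed convex sets $A,A'$ and $\theta\in(0,1)$.

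\begin{lemma}[Absence of atoms]\label{atoms}
If $\sigma$ is not a Dirac mass, the distribution function $H$ of $\Lambda_\infty(\sigma)$ is continuous.
\end{lemma}

\begin{proof}
For $z>0$ we have $H(z)=\p(\beta_\infty\in zK)$, where $K=\{b\in C[0,1]\mid\int_0^D|b\circ F_\sigma|\le1\}$ is closed and convex. Also $H(z)>0$, since a Brownian bridge stays in any strip around $0$ with positive probability. So $\log H$ is finite and concave on $(0,\infty)$, hence continuous there. Finally, $0<F_\sigma(t)<1$ for $t$ in some open interval, and $\beta_\infty(F_\sigma(t))\ne0$ almost surely for each such $t$. By Fubini's theorem, $H(0)=0$.
\end{proof}

\section{A test to compare metric-measure spaces from samples}\label{s:test}

\subsection{The procedure}

We return to the notation of Section \ref{s:dtm}. Let $Y_1,Y_2,\dots$ be a sample from $(\y,\gamma,\nu)$, independent of the $X_i$. Define $\hat\nu_k,g,\hat g,\tau,\hat\tau,e_i'$ from it in the same way as $\hat\mu_k,f,\hat f,\sigma,\hat\sigma,e_i$. For $n=n(N)\le N$, the \textbf{test statistic} of \cite{B17} is
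\[
T=\sqrt n\,W_1\big(\hat f_\#\hat\mu_n,\ \hat g_\#\hat\nu_n\big).
\]
Its law $\LL(T)$ is denoted $\LL_{N,n,m}(\mu,\nu)$ in that paper.

The bootstrap draws two independent $n$-samples from $\hat\mu_N$, applies $\hat f$ to them, and computes $\sqrt n$ times the distance $W_1$ between the resulting empirical measures. Given the data, these values of $\hat f$ are independent with law $\hat\sigma$. So the law $\LL^*_{N,n,m}(\hat\mu_N,\hat\mu_N)$ of \cite{B17} is exactly $\Lambda_n(\hat\sigma)$. The \textbf{bootstrap law}, the \textbf{critical value} and the \textbf{test} are
\[
\LL^*=\tfrac12\Lambda_n(\hat\sigma)+\tfrac12\Lambda_n(\hat\tau),\qquad
\hat q=\inf\{z\mid F_{\LL^*}(z)\ge1-\alpha\},\qquad
\phi_N=\1_{T\ge\hat q}.
\]
Isomorphism is rejected when $\phi_N=1$. All limits below are taken as $N\to\infty$.

\subsection{Validity of the test}

\subsubsection{The asymptotic level}

\begin{theorem}[Level]\label{level}
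Assume that $\sigma=\tau$, which holds when the two spaces are isomorphic. Let $\hat\LL$ be any of the laws $\Lambda_n(\hat\sigma)$, $\Lambda_n(\hat\tau)$ and $\LL^*$.
\begin{enumerate}
\item[(i)] For all $1\le n\le N$,
\[
\E\,W_1(\LL(T),\hat\LL)\le\frac{5D}{m}\sqrt{\frac nN}.
\]
\item[(ii)] If $n\to\infty$, then $W_1(\hat\LL,\Lambda_\infty(\sigma))\to0$ almost surely.
\item[(iii)] If $n\to\infty$ and $\sqrt n\,\E[e_1+e_1']\to0$, then $W_1(\LL(T),\Lambda_\infty(\sigma))\to0$, and so $W_1(\LL(T),\hat\LL)\to0$ almost surely. The second condition holds whenever $n/N\to0$.
\item[(iv)] If $n\to\infty$, if $\LL(T)\to\Lambda_\infty(\sigma)$ weakly, and if $\sigma$ is not a Dirac mass, then $\p(\phi_N=1)\to\alpha$.
\end{enumerate}
In particular, the test has asymptotic level $\alpha$ whenever $n\to\infty$, $n/N\to0$ and $\sigma$ is not a Dirac mass.
\end{theorem}

\begin{proof}
See Appendix \ref{a:level}. We replace $\hat f,\hat g$ by $f,g$ in the statistic and apply Section \ref{s:boot}.
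\end{proof}

This theorem contains the corresponding statements of \cite{B17}.
\begin{itemize}
\item \emph{Lemma 16} follows from (ii) and (iii) with $\nu=\mu$. Its hypothesis $\sqrt n\,\E\|\hat f-f\|_\infty\to0$ implies ours, since $e_1\le\|\hat f-f\|_\infty$. Its additional hypotheses for the bootstrap law are not needed.
\item \emph{Proposition 17} follows from (iv). Its continuity assumption excludes Dirac signatures, for which the limit law is the unit mass at $0$.
\item \emph{Propositions 18 and 20} follow from (i)--(iii) with $\nu=\mu$. For $N=cn^\rho$ with any $\rho>1$, the bound in (i) has order $N^{\frac1{2\rho}-\frac12}$. There is no logarithmic factor, and no condition on dimension, standardness or connectedness.
\end{itemize}

\subsubsection{The power}

Let $D_\sigma$ and $D_\tau$ be the diameters of the supports of the two signatures.

\begin{theorem}[Type II error]\label{power}
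Assume that $\Delta=W_1(\sigma,\tau)>0$, that $n\to\infty$ and that $n/N\to0$. For every $V>D_\sigma^2+D_\tau^2$ and all large enough $N$,
\[
\p(\phi_N=0)\le\exp\big(-2\Delta^2n/V\big).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{a:power}. The critical value is bounded by a constant, and $T/\sqrt n$ dominates an average of independent variables with mean $\Delta$, up to a small error.
\end{proof}

Proposition 21 of \cite{B17} gives the bound $4\exp(-\Delta^2n/((2+\epsilon)M))$, where $M=\max\{D_\sigma^2,D_\tau^2\}>0$. It follows by taking $V=4M$. Taking $V$ close to $D_\sigma^2+D_\tau^2$ improves the exponent by a factor of at least $2$.

\section{An illustration on a two-point space}\label{s:ex}

The following example plays no part in the proofs. It shows that $n$ cannot be taken proportional to $N$.

\begin{example}\rm
Let both spaces consist of two points $x,y$ at distance $1$, with masses $\frac14$ and $\frac34$. Take $m=\frac12$, and suppose that $n/N\to\kappa\in(0,1]$. Let $a_k$ and $b_k$ be the frequencies of $x$ among the first $k$ points of the two samples.

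With probability tending to $1$, we have $a_N,b_N<\frac12$. Then $\hat f(x)=1-2a_N$, $\hat g(x)=1-2b_N$ and $\hat f(y)=\hat g(y)=0$. Hence
\[
T/\sqrt n=\big(1-2\max\{a_N,b_N\}\big)|a_n-b_n|+2c_n|a_N-b_N|,\qquad c_n\in\{a_n,b_n\}.
\]
The pair $(\sqrt n(a_n-b_n),\sqrt N(a_N-b_N))$ converges in law to a centred Gaussian pair $(\zeta,\zeta')$ with variances $\frac38$ and correlation $\sqrt\kappa$. So $T$ converges in law to $\frac12(|\zeta|+\sqrt\kappa\,|\zeta'|)$.

On the other hand, $\Lambda_\infty(\sigma)$ is the law of $\frac12|\zeta|$. By Theorem \ref{level}(ii), $\hat q$ tends to the number $q$ with $\p(|\zeta|\ge2q)=\alpha$. The type I error therefore tends to $\p(|\zeta|+\sqrt\kappa\,|\zeta'|\ge2q)>\alpha$.
\end{example}

\section{Concluding remarks and perspectives}

The geometry of the spaces decides whether their signatures differ, but the calibration of the test needs only a bound on the diameter and a non-Dirac signature. The bootstrap law converges for every choice of $n\to\infty$. The condition $n/N\to0$ is needed only because the statistic also carries the error made in estimating the DTM. Calibrating the test when the signature is a Dirac mass, and choosing $m$ and $n$ from the data, are not addressed here.

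\appendix
\part*{Appendix}

\section{The test}

Both proofs compare $T$ with $T^0=\sqrt n\,W_1(f_\#\hat\mu_n,g_\#\hat\nu_n)$, which is built from the true DTM functions. By \eqref{push} and the triangle inequality,
\begin{equation}\label{oracle}
|T-T^0|\le\frac1{\sqrt n}\sum_{i\le n}(e_i+e_i').
\end{equation}

\subsection{The asymptotic level}\label{a:level}

\begin{proof}[Proof of Theorem \ref{level}]
Since $\sigma=\tau$, the law of $T^0$ is $\Lambda_n(\sigma)$. So \eqref{oracle} and Proposition \ref{point} give
\begin{equation}\label{lawT}
W_1(\LL(T),\Lambda_n(\sigma))\le\sqrt n\,\E[e_1+e_1']\le\frac{2D}m\sqrt{\frac nN}.
\end{equation}
By symmetry and convexity of $W_1$, it is enough to prove (i) and (ii) for $\hat\LL=\Lambda_n(\hat\sigma)$.

(i) By Proposition \ref{holder} and Corollary \ref{sig},
\[
\E W_1(\Lambda_n(\sigma),\Lambda_n(\hat\sigma))\le2\sqrt n\,\E W_1(\sigma,\hat\sigma)\le\frac{3D}m\sqrt{\frac nN}.
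\]
Add this to \eqref{lawT}.

(ii) Apply Corollary \ref{limit} on the almost sure event $W_1(\hat\sigma,\sigma)\to0$ of Corollary \ref{sig}.

(iii) Combine \eqref{lawT} with Corollary \ref{limit} for the constant sequence $\sigma$, and then use (ii).

(iv) The distribution function $H$ of $\Lambda_\infty(\sigma)$ is continuous by Lemma \ref{atoms}. So (ii) implies that $F_{\LL^*}\to H$ uniformly, almost surely. Since $F_{\LL^*}(\hat q-)\le1-\alpha\le F_{\LL^*}(\hat q)$, we get $H(\hat q)\to1-\alpha$ almost surely. Moreover, $H(T)$ converges in law to a uniform variable on $(0,1)$. By Slutsky's lemma, the two outer events in
\[
\{H(T)>H(\hat q)\}\subset\{T\ge\hat q\}\subset\{H(T)\ge H(\hat q)\}
\]
have probabilities tending to $\alpha$.
\end{proof}

\subsection{The power}\label{a:power}

\begin{proof}[Proof of Theorem \ref{power}]
By \eqref{moment} and Markov's inequality, $\hat q\le D/\sqrt\alpha$ for every sample.

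Let $s(t)$ be the sign of $F_\sigma(t)-F_\tau(t)$, and let $h(u)=\int_u^Ds(t)\,\dd t$. The function $h$ is $1$-Lipschitz, and $\int h\,\dd\lambda=\int_0^Ds(t)F_\lambda(t)\,\dd t$ for every law $\lambda$ on $[0,D]$. Therefore
\[
S=\frac1n\sum_{i\le n}h(f(X_i))-\frac1n\sum_{i\le n}h(g(Y_i))
\]
satisfies $S\le T^0/\sqrt n$ and $\E S=\Delta$. It is a sum of $2n$ independent variables. Half of them lie in intervals of length $D_\sigma/n$, and the others in intervals of length $D_\tau/n$.

Choose $V'$ with $D_\sigma^2+D_\tau^2<V'<V$, and then $\eta\in(0,\Delta/3)$ with $(\Delta-3\eta)^2/V'>\Delta^2/V$. For large $N$ we have $\eta\ge D/\sqrt{\alpha n}$ and $\eta\ge2D/(mN)$. If $\phi_N=0$ and $e_i,e_i'<\eta$ for all $i\le n$, then \eqref{oracle} gives
\[
S\le T/\sqrt n+2\eta\le\hat q/\sqrt n+2\eta\le3\eta.
\]
Hoeffding's inequality and Proposition \ref{point} now yield
\[
\p(\phi_N=0)\le\exp\Big(-\frac{2(\Delta-3\eta)^2}{V'}\,n\Big)+4n\exp\Big(-\frac{m^2\eta^2}{2D^2}\,N\Big).
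\]
Both terms are $o(e^{-2\Delta^2n/V})$: the first by the choice of $\eta$, and the second because $N/n\to\infty$.
\end{proof}

\end{document}
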